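\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\calclayout

\title{A local and quantitative Reidemeister type theorem for petal diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two petal permutations of a knot are related by three moves, each involving at most five consecutive heights, and that none of the three can be omitted. For each knot type, polynomially many of these moves suffice. A petal permutation of the unknot with $N$ petals can be untangled by polynomially many moves while using only $O(N\log^2N)$ petals.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$. A \emph{petal diagram} of $K$ is a projection with one multiple point, surrounded by an odd number $N$ of unnested loops. Adams et al.\ \cite{Adams} show that every knot has such a diagram. Listing the heights $0,\ldots,N-1$ of the strands through the multiple point, in the order in which $K$ traverses them, gives a cyclic word called a \emph{petal permutation} of $K$.

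Colton, Glover, Hughes and Sandberg \cite[Theorem 1]{CGHS} prove that two petal permutations of the same knot are related by trivial petal additions, trivial petal deletions, and crossing exchanges, all of which preserve the knot type. A trivial petal addition inserts an \emph{increasing} pair $m(m+1)$ or a \emph{decreasing} pair $(m+1)m$, and raises the old entries that are at least $m$ by two. A crossing exchange, whose definition we recall in Section~\ref{sec:words}, is not a local move. It can span arbitrarily many heights, and it is subject to a condition on all of the entries that it spans.

We show that one local instance of it is enough. A \emph{short exchange} is the crossing exchange
\[
\bigl((m+2)\,A\;m\,(m+4)\;B\;(m+1)(m+3)\;C\bigr)\longleftrightarrow
\bigl((m+2)\,A\;(m+1)(m+3)\;B\;m\,(m+4)\;C\bigr),
\]
where $A$, $B$ and $C$ are strings of even length, possibly empty. We call short exchanges and trivial petal additions and deletions \emph{local moves}.

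\begin{theorem}\label{thm:local}
Any two petal permutations of a knot $K$ are related by the following three moves and their inverses: increasing trivial petal addition, decreasing trivial petal addition, and the short exchange. For every $K$ this becomes false if one of the three is omitted, or if the short exchange is replaced by all crossing exchanges that span fewer than five heights.
\end{theorem}

This is a counterpart for petal diagrams of Polyak's minimal generating set of Reidemeister moves \cite{Polyak}. Our second theorem bounds the sequences of moves, which \cite{CGHS} does not do.

\begin{theorem}\label{thm:bounds}
\begin{enumerate}
\item For each knot type $K$ there is a polynomial $Q_K$ such that any two petal permutations of $K$ with at most $N$ petals are related by at most $Q_K(N)$ local moves.
\item There is a constant $C$ such that every petal permutation of the unknot with $N\geq3$ petals can be reduced to $(0)$ by at most $N^C$ local moves, through permutations with at most $CN\log^2N$ petals.
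\end{enumerate}
\end{theorem}

Both statements hold in particular for the moves of \cite{CGHS}. The closest earlier work is that of Vernitski \cite{Vernitski}, who shows by computer search that extra petals can be unavoidable: one unknot with $9$ petals cannot be untangled without passing through $13$. We are not aware of an earlier general upper bound for the number of moves or the number of extra petals.

Theorem~\ref{thm:bounds} uses Lackenby's polynomial bounds for ordinary diagrams and grid diagrams \cite{L15,L26}, which build on Dynnikov's monotonic simplification \cite{Dynnikov}. Grid moves do not preserve petal form \cite[Section 4]{Vernitski}, so our task is to simulate them economically. Measuring the intermediate diagrams by their crossing numbers would give $O(N^2)$ petals in (2). We use a finer measure, which we call width.

The paper is arranged as follows. In Section~\ref{sec:words} we decompose crossing exchanges into local moves. In Section~\ref{sec:axes} we convert Reidemeister moves into local moves, using a number of petals that is linear in the width. In Section~\ref{sec:boxes} we realize grid moves through diagrams of small width. The two theorems are proved in Section~\ref{sec:proofs}.

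\section{Local moves on petal permutations}\label{sec:words}

In this section we build successively larger moves out of local moves, ending with the general crossing exchange.

\subsection{Words and pairs}
To avoid renumbering, we regard a petal permutation as a cyclic \emph{word} of odd length whose letters have distinct real \emph{levels}. Only the order of the levels matters. We write $[a\,b\,c\cdots]$ to indicate that $a,b,c,\ldots$ occupy consecutive levels, in increasing order. Strings without square brackets refer to the order in the word.

A \emph{pair} consists of two letters that are adjacent in the word. It is \emph{trivial} if their levels are also adjacent, and such pairs may be added and deleted freely. A \emph{run} is a string of consecutive letters of the word, read forwards or backwards.

Given a letter $q$, write the word as $(q\,p_1\cdots p_{N-1})$. The pair $p_ip_{i+1}$ is \emph{odd} or \emph{even for $q$} according to the parity of $i$. Two disjoint pairs cut the rest of the word into a stretch of even length and a stretch of odd length. A letter \emph{separates} the pairs if it lies in the even stretch. Thus $q$ does not separate two pairs exactly when they have the same parity for $q$.

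Suppose that $\{x^-,x^+\}$ and $\{y^-,y^+\}$ are odd pairs for some letter $q$, with levels $[y^-x^-Z\,x^+y^+]$, and that every other odd pair for $q$ has both or neither of its letters in $Z$. A \emph{crossing exchange} changes these levels to $[x^-y^-Z\,y^+x^+]$. This is the definition of \cite[Section 2.3]{CGHS}, with $(q)$ as the basepoint pair. The short exchange is the case in which $Z=\{q\}$ and both pairs are increasing.

\subsection{Sliding clasps}
A \emph{clasp} consists of two disjoint pairs whose four letters occupy consecutive levels and belong alternately to the two pairs. If $C$ is a clasp and $q$ does not separate its pairs, we call the change of levels $[C\,q]\leftrightarrow[q\,C]$ a \emph{slide}.

\begin{lemma}\label{lem:slide}
Every slide is a composition of a bounded number of local moves.
\end{lemma}

\begin{proof}
Write the word as $(x_1x_2\,U\,y_1y_2\,V)$, where $x_1x_2$ and $y_1y_2$ form the clasp and $U$ has even length. Then $q$ lies in $V$. There are eight \emph{types} of clasp, according to the order of the levels of $x_1,x_2,y_1,y_2$. Call a type \emph{good} if the lemma holds for it.

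\emph{Step 1: the type $C=[y_1x_1y_2x_2]$ is good.} Suppose first that its pairs are even for $q$. Add trivial pairs $x_3x_4$ after $x_2$ and $y_3y_4$ after $y_2$, so as to obtain the left side of
\[
[y_1x_1\,y_2x_2\,q\,x_3y_3\,y_4x_4]\longrightarrow[y_1x_1\,x_2y_2\,q\,y_3x_3\,y_4x_4].
\]
The pairs $x_2x_3$ and $y_2y_3$ are increasing and odd for $q$, so the arrow is a short exchange. Deleting $x_1x_2$ and then $y_1y_2$ completes the slide.

If the pairs are odd for $q$, add a trivial pair $q_1q_2$ just before $q$ in the word, with levels $[q_1q_2\,C\,q]$. The pairs of $C$ are even for $q_2$, so we may pass to $[q_1\,C\,q_2\,q]$. Now delete $q_2q$.

\emph{Step 2: the partner of a good type is good.} Here the \emph{partner} of a type is the other type in which each pair has the same direction, increasing or decreasing. Let $C'$ have the partner of a good type. Pass through
\[
[C'\,q]\longrightarrow[C'\,q\,C\,C'']\longrightarrow[C'\,C\,q\,C'']\longrightarrow[q\,C''],
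\]
where $C$ has the good type, $C''$ has the type of $C'$, the six $x$-letters form a monotone run, and so do the six $y$-letters. A clasp stacked on its partner has level pattern $yxyx\,xyxy$ or $xyxy\,yxyx$, and it disappears after four deletions, starting from the middle. This accounts for the first and last arrows. The middle arrow is a slide of $C$.

\emph{Step 3: rotation.} Suppose that $x_1$ is the lowest letter of a clasp $C$ of good type. Add a trivial pair $ab$ just before $x_1$, with levels $[b\,a\,C]$. The letter $a$ lies in the odd stretch, so we may slide to $[b\,C\,a]$ and then delete $bx_1$. The net effect is to move $x_1$ from the bottom of the clasp to the top. The resulting type is therefore good: we can convert it to $C$, slide, and convert back. The same argument applies when $x_1$ is the highest letter, and it applies to $y_2$ if we add $ba$ just after $y_2$.

By Steps 1 and 2 the type $[x_1y_1x_2y_2]$ is good. Step 3 gives $[y_1x_2y_2x_1]$ and $[y_2x_1y_1x_2]$. The partner of the latter is $[x_1y_2x_2y_1]$, which gives $[y_2x_2y_1x_1]$ by Step 3. We have now met all four combinations of directions, and Step 2 supplies the remaining types.
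\end{proof}

Moving a clasp has the effect of exchanging two nested pairs. Given pairs with levels $[y^-x^-Z\,x^+y^+]$, add two trivial pairs so that $x_0x_1x^-x^+$ and $y_0y_1y^-y^+$ are runs, with levels as on the left side of
\begin{equation}\label{eq:clasp}
[x_0y_0\;y_1x_1y^-x^-\;Z\;x^+y^+]\longrightarrow[x_0y_0\;Z\;y_1x_1y^-x^-\;x^+y^+].
\end{equation}
Suppose that we can move the clasp $[y_1x_1y^-x^-]$ past $Z$ as shown. Deleting $x^-x^+$ and $y^-y^+$ then leaves $[x_0y_0Z\,y_1x_1]$, in which the inner and outer pairs have changed places.

\subsection{Reordering nests}
A \emph{nest} around a set of letters $Z$ is a sequence of disjoint pairs $H_i=\{h_i^-,h_i^+\}$, called \emph{hooks}, with levels
\[
[h_r^-\cdots h_1^-\,Z\,h_1^+\cdots h_r^+].
\]
To \emph{reorder} the nest is to change the order in which the hooks are nested. Each letter keeps its place in the word and stays on the same side of $Z$.

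\begin{lemma}\label{lem:nest}
Suppose that $1\leq|Z|\leq4$ and that no letter of $Z$ separates two hooks. Then every reordering is a composition of $O(r^5)$ local moves, using $O(r)$ extra letters.
\end{lemma}

\begin{proof}
First let $Z=\{q\}$. The two innermost hooks can be interchanged by \eqref{eq:clasp} and Lemma~\ref{lem:slide}. Order the hooks by their positions in the word, starting from $q$.

Suppose that $H_1$ is the earliest or the latest of $H_1,\ldots,H_j$. Write the word as $(q\,A\,H_1B)$, so that $H_2,\ldots,H_j$ all lie in $A$ or all lie in $B$. Add a trivial pair so that $q\,q'q''$ is a run, with levels $[h_1^-q\,h_1^+q'q'']$. Then $H_1$ and $\{q,q'\}$ form a clasp. Its stretches are $q''A$ and $B$ if the run is read forwards, and $A$ and $Bq''$ if it is read backwards. As $A$ and $B$ have lengths of the same parity, one of these choices puts $H_2,\ldots,H_j$ in the odd stretch. Make that choice, and slide the clasp down past $h_2^-,\ldots,h_j^-$. Now $H_2,\ldots,H_j$ form a nest around $q''$, and $q''$ separates no two of them. We say that $H_1$ has been \emph{parked}. The parking can be undone after any reordering of $H_2,\ldots,H_j$.

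Call a sequence of hooks a \emph{spiral} if each term is earlier than all subsequent terms or later than all of them. An initial segment of a spiral is a spiral. If $H_1,\ldots,H_j$ is a spiral, we can interchange $H_{j-1}$ and $H_j$ by parking $H_1,\ldots,H_{j-2}$ in turn, interchanging, and unparking. Hence any two neighbors in a spiral can be interchanged using $O(r^2)$ moves and $O(r)$ extra letters.

If a spiral is not in increasing order, consider its last descent $H_i>H_{i+1}$. Then $H_i$ is the latest and $H_{i+1}$ the earliest of $H_i,\ldots,H_j$, so interchanging them gives a spiral with fewer inversions. Thus any two spiral orders of the innermost $j$ hooks are related by $O(r^2)$ interchanges. In particular, if $H_1,\ldots,H_j$ is a spiral, we can rearrange it to list the hooks earlier than $H_{j+1}$ in increasing order, followed by the others in decreasing order. The innermost $j+1$ hooks then form a spiral. By induction, any nest can be put in increasing order by $O(r^3)$ interchanges. This proves the case $|Z|=1$.

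Now let $Z=[z_1\cdots z_t]$. Insert $t-1$ trivial pairs in the middle of each hook, one between the levels of $z_i$ and $z_{i+1}$ for each $i$, so that the hook becomes a monotone run. Do this for $H_1,\ldots,H_r$ in turn, placing the new pairs of each hook between the two letters of the new pairs of the previous hook. We obtain a nest around each $z_i$, to which the first case applies. Reorder all $t$ nests in the same way and delete the added pairs.
\end{proof}

\subsection{Jumps and crossing exchanges}
Suppose that $Z$ occupies consecutive levels next to $q$, and is a union of disjoint pairs which all have the same parity for $q$. We call the change $[q\,Z]\leftrightarrow[Z\,q]$ a \emph{jump}.

\begin{lemma}\label{lem:jump}
A jump in a word of length $N$ is a composition of $O(N^5)$ local moves, through words of length $O(N)$.
\end{lemma}

\begin{proof}
We move $q$ upwards, carrying a growing nest with it. Let $S$ consist of $q$ and the current nest, and let $x$ be the next letter of $Z$. Add a trivial pair with levels
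\begin{equation}\label{eq:hook}
[S\,x]\longrightarrow[x'\,x''\,S\,x].
\end{equation}
Place it so that the word contains $x'x''x$ if $x$ is the first letter of its pair, and $xx''x'$ if $x$ is the second. Regard $\{x'',x\}$ as a new outermost hook.

At the end each pair $xy$ of $Z$ has become $x'\,x''x\,yy''\,y'$, and the singly primed letters form a copy of $Z$ below the nest. The hooks $x''x$ and $yy''$ have the opposite parity to the original pair, so all hooks have the same parity for $q$. By Lemma~\ref{lem:nest} we can make the two hooks arising from each pair neighbors in the nest. Then we delete $xy$, followed by $x''y''$.
\end{proof}

\begin{proposition}\label{prop:exchange}
A crossing exchange in a word of length $N$ is a composition of $O(N^6)$ local moves, through words of length $O(N)$.
\end{proposition}

\begin{proof}
Let $U$ and $V$ be the even and odd stretches between the two pairs being exchanged. Then $q\in V$, and $U$ is a union of odd pairs for $q$. By hypothesis $Z\cap U$ is a union of some of these pairs. It suffices to carry out \eqref{eq:clasp}. The two pairs of the clasp in \eqref{eq:clasp} are even for $q$.

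Move the clasp upwards through $Z$, carrying a nest around it, and let $S$ consist of the clasp and the current nest. When the next letter belongs to $U$, apply \eqref{eq:hook}. This creates a hook which is even for $q$. Thus $S$ is always a union of even pairs for $q$, all lying outside the stretch $V$. These pairs have a common parity for every letter of $V$. So when the next letter belongs to $V$, it can jump past $S$ by Lemma~\ref{lem:jump}.

At the end, the hooks all lie in the enlarged stretch $U$ and have the same parity, while the letters of the clasp lie outside this stretch. Hence Lemma~\ref{lem:nest} applies to the nest around the clasp. We reorder it and delete the hooks as in the proof of Lemma~\ref{lem:jump}.
\end{proof}

\subsection{Example}\label{sec:example}
To \emph{inflate} a letter, replace it by five consecutive letters on consecutive levels, in the pattern $20413$. This does not change the knot type. Indeed, a short exchange with $A$ and $B$ empty turns the pattern into $21304$, and deleting $21$ and then $30$ leaves a single letter.

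\section{Axes and widths of diagrams}\label{sec:axes}

From now on we write $\sigma\sim_M\sigma'$ if the words $\sigma$ and $\sigma'$ are related by $M^{O(1)}$ local moves through words of length $O(M)$. Here $M\geq2$, and all implied constants are absolute. Knot diagrams are oriented, lie in $S^2$, and are considered up to isotopy.

\subsection{Axes and their words}
A \emph{based diagram} is a diagram $D$ with a basepoint in the interior of an edge $e$. A crossing is \emph{ascending} if, starting from the basepoint, we first meet it on the under-strand. Otherwise it is \emph{descending}. We refer to these as the two \emph{kinds} of crossing.

An \emph{axis} is a simple closed curve $\alpha$ which is transverse to $D$, meets $e$, and divides $S^2$ into open disks $L$ and $R$ containing the ascending and the descending crossings respectively. Its \emph{size} is $|\alpha\cap D|$. It cuts $D$ into \emph{strands}, which lie alternately in $L$ and $R$. To obtain a \emph{word of $\alpha$}, choose an \emph{omitted point} $s\in\alpha\cap e$ and a \emph{cut point} in $\alpha\setminus D$. Assign increasing levels to the points of $(\alpha\cap D)\setminus\{s\}$ by following $\alpha=\partial R$ from the cut point, and read these points in their order along $D$.

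If $D$ passes from $R$ to $L$ at $s$, then placing the cut point at infinity gives a \emph{stem diagram} in the sense of \cite{CGHS}. We use two facts from \cite[Sections 3 and 4]{CGHS}. The word of a stem diagram is a petal permutation of its knot. Conversely, every petal permutation with $N$ petals is the word of a stem diagram whose $N+1$ strands are half-circles, and which therefore has fewer than $N^2$ crossings.

Notice that if $q$ is the other end of a strand ending at $s$, then the remaining strands on that side of $\alpha$ are exactly the odd pairs for $q$.

\begin{lemma}\label{lem:choices}
If $\sigma$ and $\sigma'$ are words of one axis of size at most $M$, then $\sigma\sim_M\sigma'$.
\end{lemma}

\begin{proof}
Moving the cut point past a letter $q$ makes $q$ jump past all of its odd pairs. Next, let $s$ and $s'$ be consecutive points of $\alpha$ on $e$. The strand joining them has no crossings, so every other strand on the same side has both or neither of its ends between $s$ and $s'$ on $\alpha$. Hence omitting $s'$ instead of $s$ also changes the word by a jump. Now apply Lemma~\ref{lem:jump}.
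\end{proof}

\subsection{Changing the axis}
The next result is a quantitative form of \cite[Lemma 7]{CGHS}. The bounds do not depend on the number of crossings of $D$.

\begin{proposition}\label{prop:axes}
Let $\alpha$ and $\beta$ be axes of size at most $M$ for the same based diagram, with words $\sigma$ and $\sigma'$. Then $\sigma\sim_M\sigma'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:choices} we may change omitted points and cut points at will. Pushing a small finger of an axis across $e$ adds a trivial pair, so we may assume that $e$ passes somewhere from $R$ to $L$ for each axis. After isotopies of the axes which preserve $D$, there is a subarc $J\subset e$ which begins in $R$ and ends in $L$ for both. Regard $D$ as a connected graph whose \emph{vertices} are the crossings and the two ends of $J$. Call the initial point of $J$ descending and its terminal point ascending. Every transverse simple closed curve which separates the two kinds of vertex is an axis, and meets $J$ an odd number of times.

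\emph{Step 1: axes which are isotopic in the complement of the vertices.} Suppose that an arc of the axis in a face of $D$ has both ends on the same side of that face. Push an innermost such arc across the edge. By parity we can choose the omitted point on $J$ to be different from the two ends of this arc, and then the word changes by a trivial petal deletion. Continue until there is no such arc. The sequence of edges crossed is now the unique cyclically reduced loop of the dual graph in the free homotopy class of the axis. It determines the number of arcs joining any two sides of any face, and hence determines the axis up to an isotopy preserving $D$. So the two axes reduce to axes with the same words.

\emph{Step 2: moving a slit.} Let $\Omega$ be an annulus which contains the descending vertices and none of the ascending ones, with $|\partial\Omega\cap D|=O(M)$. Slitting $\Omega$ along an arc $\gamma$ which joins its boundary circles and misses the vertices leaves a disk, whose boundary $\alpha_\gamma$ is an axis. Suppose that two such arcs $\gamma$ and $\gamma'$ are disjoint from each other and from $D$. We claim that the words of $\alpha_\gamma$ and $\alpha_{\gamma'}$ are related by $\sim_M$.

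Slide the ends of $\gamma$ along $\partial\Omega$ to the ends of $\gamma'$, within one component of $\Omega\setminus(\gamma\cup\gamma')$. This gives an arc $\delta$ which meets $D$ in $O(M)$ points, such that $\delta\cup\gamma'$ bounds a disk in $\Omega$. By Step 1 we may replace $\gamma$ by $\delta$. Choose the omitted point in $J\cap\partial\Omega$ and the cut point on $\partial\Omega$. The word of $\alpha_\delta$ is then the word of $\alpha_{\gamma'}$ with one hook added for each point of $\delta\cap D$. These hooks form a nest around the letters on the circle of $\partial\Omega$ which does not contain the cut point.

The hooks are strands in $L$, and every other strand in $L$ has both ends on one circle of $\partial\Omega$. Interchanging two neighboring hooks is therefore a crossing exchange. By Proposition~\ref{prop:exchange} we may sort the nest into the order in which $D$ traverses the hooks, starting from the omitted point. Each arc of $D\cap\Omega$ crosses $\delta$ an even number of times, in alternating directions. Its hooks are now consecutive both in the word and in the nest, and they are alternately increasing and decreasing. They can thus be removed two at a time by trivial petal deletions, which proves the claim.

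\emph{Step 3: the general case.} Make $\alpha\cap D$ and $\beta\cap D$ disjoint, and straighten the arcs of both axes in each face, so that $|\alpha\cap\beta|\leq M^2$. Let $R_\alpha$ and $R_\beta$ be their descending disks. If the axes are disjoint, then these disks are nested, the annulus between the axes contains no vertex, and Step 1 applies. Otherwise $\alpha\cup\beta$ is a connected graph, and its complementary regions are disks.

Form a graph $G$ with a node for each region contained in $R_\alpha\cup R_\beta$, and an edge for each edge of $\alpha\cup\beta$ lying between two such regions. For a subgraph $T\subset G$, construct a surface $R_T$ by slightly shrinking the regions of $T$, and joining them by a short band, disjoint from $D$, for each edge of $T$. Then $|\partial R_T\cap D|\leq4M$. If $T$ is a spanning tree, then $\partial R_T$ is an axis.

The regions in $R_\alpha$ form a subtree $T_\alpha$, and $\partial R_{T_\alpha}$ is isotopic to $\alpha$ in the complement of the vertices. The same holds for $\beta$. These two subtrees share a node and contain all the nodes, so $G$ is connected. Extending $T_\alpha$ to a spanning tree attaches only regions of $R_\beta\setminus R_\alpha$. These contain no vertices, so the isotopy class of the boundary does not change. By Step 1 it remains to compare two spanning trees.

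Any two spanning trees are related by $O(M^2)$ replacements of the form $T\to T+f-f'$. In each replacement $R_{T+f}$ is an annulus, and the two disks are obtained by slitting it across the bands $f$ and $f'$. Step 2 completes the proof.
\end{proof}

\subsection{Width}
The \emph{width} of a based diagram is the least size of an axis. We estimate it with a variant of the constructions of separating curves in \cite{Adams,EHLN}.

\begin{lemma}\label{lem:width}
Let $\Gamma\subset S^2$ be a connected graph whose edges cross $D$ transversely in $M$ points, away from the crossings, at least one of which lies on $e$. If no region of $S^2\setminus\Gamma$ contains crossings of both kinds, then $D$ has width at most $4M$. In particular, a based diagram with $c$ crossings has width at most $8c+2$.
\end{lemma}

\begin{proof}
Cut edges of $\Gamma$ at points off $D$ until it is a tree, and take a thin neighborhood of this tree. For each region containing a descending crossing, attach a slightly shrunken copy of the region by one short band disjoint from $D$. The result is a disk bounded by an axis of size at most $4M$. For the last statement use the dual graph of $D$, the case $c=0$ being clear.
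\end{proof}

\subsection{Changing the diagram}
A \emph{step} is either a Reidemeister move in a disk which misses the basepoint, or a shift of the basepoint through one crossing.

\begin{proposition}\label{prop:steps}
Suppose that $D$ and $D'$ are joined by $k$ steps through based diagrams of width at most $M$. Let $\sigma$ and $\sigma'$ be words of axes of size at most $M$ for $D$ and $D'$. Then $\sigma$ and $\sigma'$ are related by $(k+1)M^{O(1)}$ local moves, through words of length $O(M)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:axes} it suffices to treat a single step, and to find some axes of size $O(M)$ for $D$ and $D'$ whose words are related by $\sim_M$. Let $\alpha$ be an axis of size at most $M$ for $D$.

Suppose that the basepoint moves forwards through a crossing $c$ (compare \cite[Lemma 8]{CGHS}). This changes the kind of $c$ and of no other crossing. Slide the last point $s$ of $\alpha\cap e$ close to $c$, and push a short finger of $\alpha$ across the other branch of $D$ at $c$. A subarc of $\alpha$ through $s$ now cuts off one corner at $c$. Move this subarc across $c$, so that it cuts off the opposite corner and meets the new base edge at a point $s'$. The result is an axis for $D'$, and the words which omit $s$ and $s'$ are equal.

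Now consider a Reidemeister move. By symmetry we may assume that its monogon, bigon or triangle $F$ is a face of $D$. The edge $e$ is not a side of $F$. The corners of $F$ are all of one kind, except possibly in the case of a triangle. Choose $z\in\partial F\setminus\alpha$ on the side of $\alpha$ which contains the majority of the corners. If both kinds occur, then $\alpha$ meets $\partial F$, and we take $z$ close to $\alpha$. Keeping $\alpha$ fixed, shrink $F$ into a small disk $E$ about $z$ which misses $\alpha$, dragging the half-edges that leave $F$ alongside $\partial F$. There are at most six of these, so $D$ still meets $\alpha$ in $O(M)$ points. If the corners are all of one kind, then $\alpha$ is still an axis, and performing the move inside $E$ does not change its word.

Otherwise let $c$ be the corner of the minority kind, let $X$ and $Y$ be the arcs of $D\cap E$ through $c$, and let $H$ be the third arc. Push a finger of $\alpha$ into $E$ so that it approaches $c$ through the corner opposite $F$ and ends in a tiny disk about $c$. This adds a bounded number of points to $\alpha\cap D$ and makes $\alpha$ an axis again. The four points around $c$ form a clasp $C$. Perform the Reidemeister move by carrying $H$ across the tiny disk. Its two crossings keep their kind and end on the same side of $\alpha$ as before. So $\alpha$ is an axis for $D'$, and the word has gained one hook $[h^-C\,h^+]$, where $H$ crosses the finger.

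Starting from the basepoint, $H$ is not traversed between $X$ and $Y$. For if it were, then since its two crossings are of the same kind it would lie between $X$ and $Y$ in height, and $c$ would be of that kind too. The pairs of $C$ are strands on the same side of $\alpha$, so the stretch between them which avoids the omitted point is even. Hence $h^+$ lies in the odd stretch. We slide $C$ past $h^+$ and delete the hook.
\end{proof}

\section{Boxed diagrams and grid diagrams}\label{sec:boxes}

A grid diagram of size $g$ can have on the order of $g^2$ crossings. In this section we redraw grid diagrams, and the moves between them, with width $O(g\log^2g)$.

\subsection{Boxed diagrams}
A \emph{box} is a disk in which a bundle of $a\geq1$ parallel arcs passes over a bundle of $b\geq1$ parallel arcs, forming an $a\times b$ \emph{array} of crossings. A \emph{boxed diagram} is a diagram with disjoint boxes which contain all of its crossings. Its \emph{cost} is the sum of $a+b$ over its boxes. A \emph{box move} is one of the following: splitting a box in two by dividing one of its bundles, the inverse merging operation, or a Reidemeister move which involves only $1\times1$ boxes.

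Choose a basepoint outside the boxes. The arcs of each bundle are then ordered by the time at which they are traversed. To \emph{comb} the diagram, permute each bundle into increasing or decreasing order on one side of its array, and restore its original order on the other side. We do this with braids in which every crossing is ascending and any two arcs cross at most once. The two braids are inverse to each other, so the knot type is unchanged.

\begin{lemma}\label{lem:comb}
Let $D$ and $D'$ be boxed diagrams of cost at most $M$ which are equal or differ by a box move. Then any combings of $D$ and $D'$, with any basepoints, are joined by $M^{O(1)}$ steps, and all diagrams in this sequence have width $O(M)$. If the crossings within each box of $D$ are all of one kind, then $D$ is joined to its combing in the same way.
\end{lemma}

\begin{proof}
We use intermediate diagrams in which each box has been replaced by a disk containing at most two arrays, each no larger than the original one, together with some ascending crossings. Call an array \emph{tame} if its crossings are all of one kind, or if each of its bundles can be divided into at most five blocks which are monotone in time.

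If all arrays are tame, the width is $O(M)$. Indeed, a crossing is ascending exactly when its over-strand is later than its under-strand. So where two monotone blocks cross, the two kinds of crossing are separated by a staircase. Let $\Gamma$ consist of the boundaries of the disks and arrays, the lines between blocks, and these staircases. Make it connected by joining each array to the boundary of its disk, and adding arcs parallel to the parts of $D$ between disks. Add a short arc across the base edge. An $a\times b$ box contributes $O(a+b)$ points of intersection with the diagram, and Lemma~\ref{lem:width} applies.

Two ascending braid diagrams with the same permutation are related by polynomially many Reidemeister moves through ascending diagrams. This is because a word in adjacent transpositions can be put in normal form by polynomially many Coxeter relations, each of which is an isotopy or a Reidemeister move when later arcs always pass over earlier ones. We use this to keep the braids reduced.

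Two neighboring arcs of a bundle can be transposed within an array. Create two ascending crossings between them on one side, and carry one of these across the other bundle by Reidemeister 3 moves. During this process the traveling crossing divides the array in two. Suppose now that a bundle consists of at most two monotone blocks. We can bring it into either monotone order by moving its arcs one at a time to their final positions, filling these from one side. The finished arcs form one block, the waiting arcs form at most two, and the moving arc adds at most two more. So the arrays remain tame. In particular, all combings with a given basepoint are joined as required. An array whose crossings are of one kind stays tame under any transpositions, which proves the last statement of the lemma.

To split a bundle $A$ into $A_1$ and $A_2$, run this sorting process backwards, until $A$ crosses the array as a monotone copy of $A_1$ beside a monotone copy of $A_2$. Between the two resulting arrays, insert a canceling pair of ascending braids in the other bundle. This gives a combing of the split diagram. Merging is the reverse process, and a Reidemeister move on $1\times1$ boxes is a single step. This deals with box moves away from the basepoint.

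It remains to move the basepoint through a box. Split the box so that the arc to be traversed meets only $1\times1$ boxes, with at most two other boxes left over. This multiplies the cost by at most four. Shift the basepoint along the arc, which does not change the time order in any other box, and merge again. At most $M$ such passages take the basepoint anywhere.
\end{proof}

\subsection{Layered tangles}
A \emph{layered tangle} consists of $m$ arcs over a half-plane, each embedded in its own horizontal level, with their $2m$ ends over distinct points of the boundary line. Fix $h$ with $2^h\geq2m$. A \emph{labeling} is a pair of injective functions $u,v$ from the ends to $\{0,\ldots,2^h-1\}$, where $v$ increases along the boundary line, $u$ increases with the height of the arc, and the two ends of each arc are ordered in the same way by $u$ and $v$.

A labeling determines a \emph{standard diagram} of the tangle, by the dyadic subdivision familiar from orthogonal range searching. Far from the boundary line, draw $m$ caps side by side, with their ends in the order of $u$. Join them to the boundary line by the following braid. Let $u_1,\ldots,u_h$ and $v_1,\ldots,v_h$ be the binary digits of $u$ and $v$, most significant first. Pass from the list $u_1\cdots u_hv_1\cdots v_h$ to the list $v_1\cdots v_hu_1\cdots u_h$ by a fixed sequence of $h^2$ adjacent transpositions $u_iv_j\to v_ju_i$. Each list orders the $2m$ strings of the braid lexicographically.

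Consider one transposition. Among the strings with given values of the preceding digits, it interchanges two adjacent bundles, namely those with $(u_i,v_j)=(0,1)$ and $(1,0)$. Every string in the second bundle has larger $u$ and smaller $v$ than every string in the first. We draw a box in which the second bundle passes over the first. The two strings of one arc never cross, and higher arcs pass over lower ones, so this is a diagram of the given tangle. Its cost is at most $2mh^2$. Erasing an arc leaves the standard diagram of the remaining arcs.

To \emph{pull an arc forward} is to move it within its level until it runs parallel and close to the boundary line, in front of the standard diagram of the remaining arcs.

\begin{lemma}\label{lem:pull}
An arc of a standard diagram can be pulled forward by $(mh)^{O(1)}$ box moves, through diagrams of cost $O(mh^2)$. The same holds for an additional arc, in a level of its own, which runs around the back of the standard diagram.
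\end{lemma}

\begin{proof}
Split the boxes which the arc meets, so that it passes only through $1\times1$ boxes. Each old box leaves at most three pieces not involving the arc, so the cost grows by a bounded factor. Now draw the cap of the arc towards the boundary line. At each moment the arc consists of the front parts of its two strings, joined by a crossbar which meets each other string at most once. Since the arc stays in its own level, it passes each $1\times1$ box by a bounded number of Reidemeister moves.

To pass a larger box, split off its rearmost row, split that row into $1\times1$ boxes, and pass these in turn. Then merge them with each other and with the rows already passed, and repeat. At any time the box is divided into at most two boxes and one row of single crossings, so the cost remains $O(mh^2)$. When the crossbar reaches the front, merge the pieces of each old box. For an arc running around the back, the crossbar first passes the caps by Reidemeister 2 moves, and then proceeds in the same way.
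\end{proof}

\subsection{Grid diagrams}
A \emph{grid diagram} of size $g$ is a closed polygon in a plane, made of $g$ rows and $g$ columns, no two collinear, with columns crossing over rows. Its \emph{elementary moves} \cite{Cromwell,Dynnikov} are exchanges of adjacent rows or columns whose ends do not interleave, cyclic permutations of the rows or columns, stabilizations, and destabilizations.

Place the polygon in the plane $x=0$, with rows parallel to the $y$-axis and columns parallel to the $z$-axis. We obtain its knot by pushing the interior of each row into $x<0$, keeping $z$ constant. In a \emph{two-sided} grid diagram, we allow some rows to be pushed into $x>0$ instead. Tilt the columns slightly and project to the $xy$-plane. The rows on each side form a layered tangle. We draw the two ends of each row as segments parallel to the $x$-axis in the strip $|x|\leq2$, and use standard diagrams outside the strip. We call the result a \emph{standard projection}. For grid diagrams of size at most $g$ we take $h=\lceil\log_22g\rceil$, so that the cost is $O(g\log^2g)$.

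To \emph{turn a row} is to raise the highest row in $x>0$ above all other rows, adjusting its two columns, and then swing it over the top into $x<0$.

\begin{lemma}\label{lem:grid}
Suppose that two grid diagrams of size at most $g$ differ by an elementary move, or that two two-sided grid diagrams of size at most $g$ differ by turning a row. Then any standard projections of them are related by $g^{O(1)}$ box moves, through diagrams of cost $O(g\log^2g)$.
\end{lemma}

\begin{proof}
First, the labelings do not matter. A single label can be changed by pulling its arc forward and putting it back with the new label, using Lemma~\ref{lem:pull}. Any labeling can be changed to the smallest one by lowering its labels one at a time, in increasing order.

Each move affects a bounded number of rows. Pull these forward into the slab $|x|\leq1$. With one exception, the move is then an isotopy inside the slab, consisting of a bounded number of triangle moves, as follows.
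\begin{itemize}
\item To exchange two rows, push the longer one further from the plane $x=0$, and translate one past the other in the $z$-direction.
\item To exchange two columns, push the longer one into $x>0$, translate it past the other in the $y$-direction, and push it back.
\item To destabilize or stabilize, contract or create the short edge.
\item To move the top row to the bottom, swing it into $x>0$, lower it, and swing it back underneath. Turning a row is similar.
\end{itemize}
A change in the tilt of a column is handled in the same way. During these isotopies the strip contains $O(g)$ segments, and each crossing in it involves one of a bounded number of them. So there are $O(g)$ crossings in the strip, which we regard as $1\times1$ boxes. In general position each triangle move projects to $g^{O(1)}$ Reidemeister moves. Afterwards we relabel the other rows as necessary and put the affected rows back.

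The exception is a cyclic permutation of the columns. Pull forward the two rows which meet the extreme column. Carry this column, parallel to itself, around the back of the standard diagram to the other end, with the two rows trailing behind it in their own levels. Then pull these rows forward again by the second statement of Lemma~\ref{lem:pull}, straighten them within their levels, and put them back.
\end{proof}

The \emph{petal number} $p(K)$ is the least length of a petal permutation of $K$, and the \emph{arc index} $a(K)$ is the least size of a grid diagram of $K$. The linear bound for $p(K)$ in terms of the crossing number \cite{EHLN} gives $p(K)=O(a(K)^2)$. Combing a standard projection and applying Lemma~\ref{lem:comb} improves this.

\begin{corollary}
Every knot satisfies $p(K)=O\bigl(a(K)\log^2a(K)\bigr)$.
\end{corollary}

\section{Proofs of Theorems \ref{thm:local} and \ref{thm:bounds}}\label{sec:proofs}

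We begin with the lemma which shows that the short exchange is needed.

\begin{lemma}\label{lem:classes}
The petal permutations of any knot fall into infinitely many classes under trivial petal additions and deletions.
\end{lemma}

\begin{proof}
Deletions of disjoint trivial pairs commute. If two trivial pairs overlap, they form a monotone run on three consecutive levels, and deleting either gives the same word. Since deletions shorten words, Newman's diamond lemma shows that each class contains exactly one word without trivial pairs.

Take a petal permutation of the knot with at least three letters, and inflate every letter as in Section~\ref{sec:example}. There is no trivial pair within a block $20413$. There is none between two blocks, because the first and last letters of a block are neither its highest nor its lowest. Repeating this gives arbitrarily long petal permutations of the knot without trivial pairs.
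\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The three moves suffice by \cite[Theorem 1]{CGHS} and Proposition~\ref{prop:exchange}. The short exchange cannot be omitted, by Lemma~\ref{lem:classes}. A crossing exchange spanning fewer than five heights has $Z=\emptyset$. It amounts to deleting its two pairs and adding them again, so it cannot replace the short exchange.

For the other two moves we use the quantity
\[
\omega(p_0\cdots p_{N-1})=\sum_{i<j}(-1)^{j-i}\operatorname{sgn}(p_j-p_i),
\]
a form of the writhe studied by Even-Zohar \cite{EZ}. Since $N$ is odd, it depends only on the cyclic word. A short exchange affects only the four terms comparing its two pairs, and these sum to zero both before and after the move. Adding an increasing trivial pair changes $\omega$ by $-1$, and adding a decreasing one changes it by $+1$, since the terms comparing the new pair with any other letter cancel. Thus $2\omega+N$ is changed by the decreasing move but not by the other two, and $2\omega-N$ is changed by the increasing move but not by the other two.
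\end{proof}

For Theorem~\ref{thm:bounds} we need the following two results of Lackenby.
\begin{enumerate}
\item[(L1)] \cite[Theorem 1.1]{L26} For each knot type $K$ there is a polynomial $p_K$ such that any two diagrams of $K$ with $c_1$ and $c_2$ crossings are related by at most $p_K(c_1)+p_K(c_2)$ Reidemeister moves.
\item[(L2)] \cite[Theorem 1.3 and Lemma 2.4]{L15} A grid diagram of the unknot with size $g$ and writhe $w$ can be taken to a grid diagram of size $2$ by $O(g^{10})$ elementary moves, through grid diagrams of size at most $2g+|w|+1$.
\end{enumerate}
Statement (L1) also holds for oriented diagrams. Indeed, each diagram can be taken to one fixed diagram with one of its two orientations, and if both orientations represent $K$ they are joined by a fixed finite sequence of moves. In (L2) we have $|w|<g$. To see this, recall that the grid diagram gives Legendrian fronts for the unknot and its mirror image, with writhes $w$ and $-w$ and at most $2g$ cusps each. Bennequin's inequality $tb\leq-1$ for the unknot \cite{Bennequin} then gives $\pm w-g\leq-1$.

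\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(1) The two permutations are words of stem diagrams with fewer than $N^2$ crossings and with axes of size at most $N+1$. By (L1) these diagrams are joined by $k$ Reidemeister moves, where $k$ is bounded by a polynomial in $N$ depending only on $K$. Every diagram in the sequence has at most $N^2+2k$ crossings. Shift the basepoint out of the way before each move, and to its required edge at the end. This gives $O(N^2+k)$ steps through diagrams of width $O(N^2+k)$, by Lemma~\ref{lem:width}. Now apply Proposition~\ref{prop:steps}.

(2) Let $\sigma$ represent the unknot and have $N$ petals. Put $g=3(N+1)$, and let $M$ be a sufficiently large constant multiple of $g\log^2g$. Take a stem diagram for $\sigma$ whose axis is the $y$-axis. Place its strands in distinct horizontal levels, rising with time on the left and falling with time on the right, and join consecutive strands by vertical segments over the axis. This is a two-sided grid diagram of size $N+1$. Any standard projection $D$ of it is again a stem diagram with word $\sigma$. Each box of $D$ lies on one side of the axis, and so contains only one kind of crossing.

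Turn the rows on the right one at a time, to obtain an ordinary grid diagram of the unknot of size $N+1$. By (L2), polynomially many elementary moves take it to a grid diagram of size $2$, through grid diagrams of size at most $g$. Pull the last two rows forward and remove any remaining crossings by a bounded number of Reidemeister moves. By Lemmas~\ref{lem:pull} and~\ref{lem:grid}, we have joined $D$ to a crossingless diagram by $N^{O(1)}$ box moves through diagrams of cost at most $M$.

By Lemma~\ref{lem:comb}, $D$ is therefore joined first to its combing, and then to the crossingless diagram, by $N^{O(1)}$ steps through diagrams of width $O(M)$. The crossingless diagram has an axis of size $2$, whose word is $(0)$. Proposition~\ref{prop:steps} now reduces $\sigma$ to $(0)$ by $N^{O(1)}$ local moves, through words of length $O(M)=O(N\log^2N)$.
\end{proof}

\end{document}
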